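\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,top=3cm,bottom=3cm,left=2.5cm,right=2.5cm]{geometry}

\newtheorem{Teo}{Theorem}[section]
\newtheorem{Prop}[Teo]{Proposition}
\newtheorem{Cor}[Teo]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[Teo]{Definition}
\newtheorem{Ex}[Teo]{Example}
\newtheorem{Rem}[Teo]{Remark}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}

\title[Splitting the almost-extreme Khovanov complex]
{Splitting the almost-extreme Khovanov complex of a semiadequate diagram}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\noindent\textbf{Abstract}\,
Przytycki and Silvero proved that the almost-extreme Khovanov complex of a
semiadequate diagram is chain homotopy equivalent to the cellular chain complex
of a wedge of spheres and at most one suspended projective plane. We give a short
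proof which starts from the definition of the complex. One change of basis, read
off from a spanning tree of the state graph, exhibits the cellular complex as a
direct summand with contractible complement.

\bigskip

\noindent\textbf{Keywords:} Khovanov homology, semiadequate link, state graph,
spanning tree, chain homotopy type.

\section{Introduction}

Khovanov homology \cite{Kho} refines the Jones polynomial, and Lipshitz and Sarkar
\cite{LS} showed that it is the cohomology of a spectrum. Near the ends of the
range of quantum gradings there are much smaller geometric models. In the extreme
grading a simplicial complex suffices \cite{GMS}. In the next one, called
almost-extreme, the case of semiadequate diagrams was settled by Przytycki and
Silvero \cite{PSil}.

The purpose of this paper is to give a simpler proof of their main theorem.

\begin{Teo}[{\cite[Theorem 1.1]{PSil}}]\label{main}
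Let $D$ be a connected $A$-adequate diagram with $c$ crossings and state graph
$G=G_A(D)$. Keep one edge from each class of parallel edges of $G$, and let $p_1$
be the cyclomatic number of the resulting simple graph $H$. The almost-extreme
Khovanov complex of $D$ is chain homotopy equivalent to the reduced cellular chain
complex of
\begin{itemize}
\item[(i)] $\bigvee_{p_1}S^{c-2}\vee S^{c-1}$, if $G$ is bipartite;
\item[(ii)] $\bigvee_{p_1-1}S^{c-2}\vee\Sigma^{c-3}\mathbb{R}P^2$, if it is not.
\end{itemize}
\end{Teo}

The proof in \cite{PSil} uses \cite{GMS} to turn the complex into a partial
presimplicial set. The realization of this set is then identified by gluing
simplices along a spanning tree and applying a general position lemma, with
separate arguments for parallel edges and for $c\leq 3$. Cantero Mor\'an and
Silvero \cite{CS} extended this approach to other diagrams by means of functors
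to the Burnside category.

There is also an algebraic line of work. Asaeda and Przytycki \cite{AP} used the
fact that the first differential is the unsigned incidence matrix of $G$ to find
$2$-torsion. Pabiniak, Przytycki and Sazdanovi\'c \cite{PPS} computed the kernel
and cokernel of this matrix for simple graphs, and Przytycki and Sazdanovi\'c
\cite{PS} went on to treat parallel edges. Related computations for positive links
\cite{KMMS} and in reduced homology \cite{Man} compare $D$ with a diagram whose
state graph is simple. A proof of Theorem \ref{main} along these lines has three
stages once the complex is known: remove the parallel edges in every homological
degree, compute the homology of the incidence matrix, and invoke the
classification of free complexes over $\Z$.

We replace these stages by a single decomposition of the complex,
$$C=M\oplus N\oplus\partial N .$$
Here $M$ is a subcomplex with $p_1+1$ explicit generators, which is the cellular
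complex in the theorem, and $N$ is spanned by enhanced states. The verification
takes one paragraph. It involves no auxiliary space or diagram and no computation
of homology, and it is the same for all $c$ and all edge multiplicities.

The ingredients are familiar. The description of $C$ in Proposition \ref{gens} is
that of \cite{PSil}; we derive it by counting mergings, as in
\cite[Section 4]{CS}. Spanning trees are used in \cite{PS,PSil}. Discarding
$N\oplus\partial N$ is a form of Gaussian elimination \cite{BN}, in which the
parallel edges cancel as in the usual contraction of a simplex to a vertex;
compare the matchings on chromatic complexes in \cite{BCDP}. Our contribution is
the choice of $M$ and $N$ that carries out the whole reduction at once.

Connected diagrams and reduced chains are standing conventions in \cite{PSil} as
well; for disconnected diagrams see Remark \ref{split}. We put
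$S^{-1}=\emptyset$, whose reduced chain complex is $\Z$ in degree $-1$.

The paper is organized as follows. Section \ref{sec:kh} fixes notation, and
Section \ref{sec:gens} lists the generators of the complex. Section
\ref{sec:split} contains the decomposition and the proof of Theorem \ref{main}.
Some consequences are collected in Section \ref{sec:cons}.

\section{Enhanced states and the Khovanov complex}\label{sec:kh}

We use Viro's framed version of Khovanov homology \cite{Vir}, with the conventions
of \cite{PSil}. Let $D\subset S^2$ be a link diagram and $E$ the ordered set of
its $c$ crossings. For $S\subseteq E$, let $D_S$ be the system of circles obtained
by giving the $B$-smoothing to the crossings in $S$ and the $A$-smoothing to the
others, and let $|D_S|$ be the number of these circles. Each crossing leaves a
chord with its ends on $D_S$. Changing the smoothing of a crossing is surgery
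along its chord. It \emph{merges} two circles if the ends of the chord lie on
different circles, and it \emph{splits} one circle in two otherwise.

An \emph{enhanced state} is a set $S$ together with a sign on each circle of
$D_S$. If $n$ of the circles are negative, its gradings are
$$i=c-2|S|,\qquad j=c-2|S|+2\,(|D_S|-2n).$$
The Khovanov complex is freely generated over $\Z$ by the enhanced states. The
differential $\partial$ sends an enhanced state on $S$ to a signed sum, over
$e\in E\setminus S$, of all enhanced states on $S\cup\{e\}$ which have the same
$j$ and the same signs on the circles not touching $e$. The sign of such a term
is $(-1)^{|\{f\in S\,:\,f>e\}|}$. One has $\partial^2=0$, and the homology groups
are denoted by $H_{i,j}(D)$.

\begin{Def}
Let $j_{\max}$ be the largest value of $j$ on an enhanced state. The
\emph{almost-extreme complex} $C$ of $D$ is the subcomplex spanned by the enhanced
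states with $j=j_{\max}-4$. To compare it with cellular complexes, we place the
enhanced states on $S$ in degree $c-1-|S|$, so that $\partial$ has degree $-1$.
\end{Def}

\section{The almost-extreme complex of a semiadequate diagram}\label{sec:gens}

The \emph{state graph} $G=G_A(D)$ has as vertex set $V$ the set of circles of
$D_\emptyset$. Its edge set is $E$, each crossing joining the circles met by its
chord. The diagram is \emph{$A$-adequate} if $G$ has no loops. Two edges are
\emph{parallel} if they have the same endpoints, and a \emph{parallel set} is a
non-empty set of mutually parallel edges (possibly a single edge).

For $u\in V$, let $[u]$ be the enhanced state on $\emptyset$ whose only negative
circle is $u$. For a parallel set $S$, let $[S]$ be the enhanced state on $S$ with
all circles positive. We abbreviate $[\{e\}]$ to $[e]$.

\begin{Prop}\label{gens}
If $D$ is $A$-adequate, then the states $[u]$ and $[S]$ form a basis of $C$, and
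\begin{equation}\label{diff}
\partial[u]=\sum_{e\text{ incident to }u}[e],\qquad\quad
\partial[S]=\sum_{\substack{e\notin S\\ e\text{ parallel to }S}}\pm[S\cup\{e\}].
\end{equation}
\end{Prop}

\begin{proof}
Given any $S\subseteq E$, pass from $D_\emptyset$ to $D_S$ one crossing at a time,
and let $m$ be the number of mergings. Then $|D_S|=|V|+|S|-2m$, so $m$ does not
depend on the order, and
$$j=c+2|V|-4(m+n).$$
Thus $j_{\max}=c+2|V|$, and $C$ is spanned by the enhanced states with $m+n=1$.

If $S=\emptyset$, then $m=0$, which gives the states $[u]$. If $S$ contains two
non-parallel edges, change them first. As neither is a loop, both are mergings,
so $m\geq2$. Finally, let $S$ be a parallel set with endpoints $u$ and $w$. Its
chords cut the annulus in $S^2$ between the circles $u$ and $w$ into $|S|$ discs,
and surgery replaces $u$ and $w$ by the boundaries of these discs. Hence
$|D_S|=|V|-2+|S|$ and $m=1$, which gives the states $[S]$.

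All circles in a state $[S]$ are positive. So the condition on untouched circles
in the definition of $\partial$ says that $e$ touches $u$ when we start from
$[u]$, and it holds automatically when we start from $[S]$. This is \eqref{diff}.
\end{proof}

\section{Splitting along a spanning tree}\label{sec:split}

Let $D$ be connected and $A$-adequate, and regard $H$ as a subgraph of $G$. For an
edge $e$ of $H$, put
$$\omega_e=\sum_{f\text{ parallel to }e}[f],$$
the term $f=e$ included. This is a cycle, since each $[\{f,g\}]$ occurs in
$\partial[f]$ and in $\partial[g]$ with opposite signs. We identify a function
$x\colon V\to\Z$ with the chain $\sum_u x(u)[u]$. Writing $e=uw$ for an edge with
endpoints $u$ and $w$, the first formula in \eqref{diff} becomes
\begin{equation}\label{inc}
\partial x=\sum_{e=uw\in H}\bigl(x(u)+x(w)\bigr)\,\omega_e .
\end{equation}

Choose a vertex $r$ and a spanning tree $T$ of $H$; there are $p_1$ edges in
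$H\setminus T$. Let $z\colon V\to\{\pm1\}$ be the function with $z(r)=1$ whose
sign alternates along $T$.

\begin{Def}
Let $M$ and $N$ be the following graded subgroups of $C$, where $S$ runs over
parallel sets:
$$M=\bigl\langle\, z,\ \ \omega_e\ (e\in H\setminus T)\,\bigr\rangle,\qquad
N=\bigl\langle\, [u]\ (u\neq r),\ \ [S]\ (S\cap H=\emptyset)\,\bigr\rangle .$$
\end{Def}

By \eqref{inc}, $M$ is a subcomplex, with
\begin{equation}\label{dz}
\partial z=2y,\qquad\text{where}\quad
y=\sum_{\substack{e=uw\in H\setminus T\\ z(u)=z(w)}}z(u)\,\omega_e .
\end{equation}

\begin{Prop}\label{splitting}
We have $C=M\oplus N\oplus\partial N$, and $\partial$ is injective on $N$.
\end{Prop}

\begin{proof}
Modulo $N$ we have $z\equiv[r]$ and $\omega_e\equiv[e]$. So the sum $M+N$ is
direct, and it is spanned by all the $[u]$, the $[S]$ with $S\cap H=\emptyset$,
and the $[e]$ with $e\in H\setminus T$. The quotient group $Q=C/(M\oplus N)$ is
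therefore free on the remaining basis elements. These are the $[e]$ with $e\in T$
and the $[S\cup\{e_S\}]$, where $S$ is a parallel set disjoint from $H$ and $e_S$
is the edge of $H$ parallel to it. By \eqref{inc} and \eqref{diff}, in $Q$ we have
$$\partial x=\sum_{e=uw\in T}\bigl(x(u)+x(w)\bigr)[e],\qquad\quad
\partial[S]=\pm[S\cup\{e_S\}]\quad(S\cap H=\emptyset).$$
Walking along $T$ away from $r$, one finds exactly one function $x$ with $x(r)=0$
and prescribed sums $x(u)+x(w)$ on the edges of $T$. Hence $\partial$ induces an
isomorphism $N\to Q$, which is the assertion.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The subcomplex $N\oplus\partial N$ is contractible, through the homotopy
$a+\partial b\mapsto b$ for $a,b\in N$. So $C$ is chain homotopy equivalent to
$M$, which has the generator $z$ in degree $c-1$ and the $p_1$ generators
$\omega_e$ in degree $c-2$.

The only $2$-colourings of $T$ are $\pm z$, so $G$ is bipartite if and only if
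$y=0$. In that case the differential of $M$ vanishes, and we obtain (i). Otherwise
some $\omega_e$ has coefficient $\pm1$ in $y$, and we may replace it by $y$ in the
basis. By \eqref{dz}, $M$ is then the direct sum of $\Z^{p_1-1}$ in degree $c-2$
and the complex $\Z\xrightarrow{\,2\,}\Z$ in degrees $c-1$ and $c-2$. The latter
is the reduced cellular complex of $\Sigma^{c-3}\mathbb{R}P^2$, and we obtain
(ii).
\end{proof}

\begin{Ex}
For the standard diagram of the figure eight knot, $G$ has vertices $r,u,w$ and
edges $a=ru$, $b=rw$ and $e,f=uw$. Take $H=\{a,b,e\}$ and $T=\{a,b\}$. The complex
$C$ has rank $8$ and splits into
$$M=\bigl\langle [r]-[u]-[w],\ [e]+[f]\bigr\rangle,\qquad
N=\bigl\langle [u],\ [w],\ [f]\bigr\rangle,$$
$$\partial N=\bigl\langle [a]+[e]+[f],\ [b]+[e]+[f],\ [\{e,f\}]\bigr\rangle .$$
Since $\partial([r]-[u]-[w])=-2([e]+[f])$, the summand $M$ is the reduced cellular
complex of $\Sigma\mathbb{R}P^2$.
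\end{Ex}

\section{Homology groups and geometric realizations}\label{sec:cons}

Since $M$ is a subcomplex of $C$, the known homology groups \cite{PPS,PS,PSil}
come with explicit generating cycles.

\begin{Cor}\label{homology}
Let $D$ be connected and $A$-adequate, and let $j=c+2|V|-4$.
\begin{itemize}
\item[(i)] If $G$ is bipartite, then $H_{c,j}(D)=\Z$ is generated by $z$, and
$H_{c-2,j}(D)=\Z^{p_1}$ has basis $\{\omega_e\}_{e\in H\setminus T}$.
\item[(ii)] Otherwise $H_{c-2,j}(D)=\Z^{p_1-1}\oplus\Z_2$ is generated by the same
cycles $\omega_e$, subject to the single relation $2y=0$.
\end{itemize}
All other groups $H_{i,j}(D)$ with this value of $j$ vanish.
\end{Cor}

\begin{Rem}\label{split}
Proposition \ref{gens} does not use connectedness, and it shows that $C$ is a
direct sum over the components of $G$. Section \ref{sec:split} applies to each
summand. For an arbitrary $A$-adequate diagram, $C$ is thus equivalent to a direct
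sum of complexes of type (i) or (ii), one for each component, where $c$ is still
the total number of crossings.
\end{Rem}

\begin{Rem}
On the way to Theorem \ref{main}, Przytycki and Silvero construct a space
$|\mathcal X_D|$ whose cellular chains give $C$, and they show that it has the
homotopy type of the wedge in the theorem. Our proof does not need this space, but
for $c\geq4$ its homotopy type can be recovered from Corollary \ref{homology}. By
construction, $|\mathcal X_D|$ is either $S^{c-1}$ (when $H$ is a single edge) or a
wedge of $(c-2)$-spheres, one for each edge of $H$, with a $(c-1)$-cell attached
for each vertex. In particular it is simply connected. Now a simply connected CW
complex whose reduced homology is finitely generated, concentrated in degrees $k$
and $k+1$, and free in degree $k+1$, is determined up to homotopy equivalence by
that homology \cite[Example 4C.2]{Hat}. The finitely many cases with $c\leq3$ are
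checked directly in \cite{PSil}.
\end{Rem}

\end{document}
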